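\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Var}{Var}

\title[A Short Proof of Contraction]{A Short Proof of the $L^2$-type Contraction of Small Scalar Viscous Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stokols proved that small viscous shocks of scalar conservation laws with uniformly convex flux and nonlinear dissipation are $L^2$ stable up to a shift, for perturbations of any size and uniformly in the viscosity. We give a short, self-contained proof. Two elementary variance inequalities replace both the nonlinear Poincar\'e inequality of Kang and Vasseur and the decomposition of the perturbation into small and large values.
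\end{abstract}

\maketitle

We study the equation
\begin{equation}\label{eq:main}
\del_t u+\del_x Q(u)=\nu\,\del_{xx}\eta'(u),\qquad x\in\R,\quad t>0,
\end{equation}
where $\nu>0$ and, for some $\Lambda\ge1$ and $R\in(0,\infty]$,
\begin{equation}\label{eq:convex}
\Lambda^{-1}\le \eta'',\,Q''\le\Lambda\qquad\text{on } I:=(-R,R).
\end{equation}
Any two states $s_->s_+$ in $I$ are joined by a viscous shock. This is a solution $s(x-\sigma t)$ with $s'<0$ and $s(\pm\infty)=s_\pm$, whose speed is $\sigma=(Q(s_-)-Q(s_+))/(s_--s_+)$.

An $L^2$ perturbation of the shock will mean a weak solution $u$ of \eqref{eq:main}, with values in $I$, in the usual energy class:
\[
u-s(x-\sigma t)\in C([0,\infty);L^2(\R))\cap L^2_{\mathrm{loc}}([0,\infty);H^1(\R)).
\]
We write $u_0=u(\cdot,0)$. If $R=\infty$, then $u_0$ may be unbounded. If $R<\infty$, the maximum principle keeps $u$ in $I$ whenever $\norm{u_0}_\infty<R$.

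Our aim is a short proof of the main theorem of Stokols \cite{St}, in the following form.

\begin{theorem}[Main Theorem]\label{thm:main}
For all $\Lambda\ge1$ and $M>0$ there is $\eps_0>0$ with the following property. Assume \eqref{eq:convex}, let $\nu>0$, and let $s$ be a shock with $s_--s_+=2\eps\le2\eps_0$ such that
\begin{equation}\label{eq:lip}
|\eta''(v)-\eta''(z)|,\ |Q''(v)-Q''(z)|\le M|v-z|\qquad\text{for } z\in[s_+,s_-],\ v\in I.
\end{equation}
Then for every $L^2$ perturbation $u$ there is a Lipschitz function $\gamma:[0,\infty)\to\R$ such that
\[
\int|u(x,t)-s(x-\sigma t-\gamma(t))|^2\,dx\le4\Lambda^2\int|u_0-s|^2\,dx\qquad\text{for all }t\ge0.
\]
Moreover $\norm{\gamma'}_\infty\le C(\Lambda)\,\eps$.
\end{theorem}

The regularity assumed in \cite{St} is that $\eta'''$ and $Q'''$ are continuous at $0$. They are then bounded by some $M_0$ on some interval $[-2\delta,2\delta]$, so \eqref{eq:lip} holds with $M=\max(M_0,\Lambda/\delta)$ for every shock with end states in $[-\delta,\delta]$. The statement in \cite{St} leaves the position of the end states implicit, but its proof moves their midpoint to $0$ and uses the third derivatives there. We therefore read that hypothesis as regularity at the shock, which is what \eqref{eq:lip} expresses. Our bound on $\gamma'$ is stronger than the one in \cite{St}, since it does not involve $u_0$.

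The proof uses the relative entropy of Dafermos \cite{Da} and DiPerna \cite{Di},
\[
\eta(u|s):=\eta(u)-\eta(s)-\eta'(s)(u-s),
\]
which lies between $\frac1{2\Lambda}|u-s|^2$ and $\frac\Lambda2|u-s|^2$. Theorem~\ref{thm:main} is deduced from a weighted contraction estimate, which for $\nu=1$ recovers \cite[Theorem 2]{St}.

\begin{theorem}\label{thm:tech}
In the setting of Theorem~\ref{thm:main}, there are a constant $c=c(\Lambda)>0$ and a weight $a$ with $|a-1|\le\eps^{1/3}\le\frac13$ for which the following is true. For every $L^2$ perturbation $u$ there is $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\begin{equation}\label{eq:contraction}
\ddt\int a\,\eta(u|s)\,dx\le-\frac{\nu}{20}\int a\,\bigl|\del_x(\eta'(u)-\eta'(s))\bigr|^2\,dx-c\,\eps\,\dot X^2,
\end{equation}
where $a$ and $s$ are evaluated at $x-\sigma t-X(t)$. The norm $\|\dot X\|_\infty$ is bounded in terms of $\eps$, $\Lambda$ and $\nu^{-1}\norm{u_0-s}_2^2$.
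\end{theorem}

The integral on the left of \eqref{eq:contraction} is locally absolutely continuous in $t$, and the inequality holds for almost every $t$. It holds for every $t$ when $\eta'(u)-\eta'(s)$ is continuous in time with values in $H^1$, because both sides are then continuous by Proposition~\ref{prop:derivative}.

Stability in $L^2$ up to a shift was proved by Leger \cite{Le} for inviscid scalar shocks, and by Kang and Vasseur \cite{KV1} for viscous shocks with nearly quadratic flux. The weighted method for viscous shocks comes from their work \cite{KV2} on the Navier--Stokes equations. It was applied to general convex scalar laws by Kang \cite{Ka}, Stokols \cite{St}, and Kang and Oh \cite{KO}. We keep the framework of \cite{KV2,St}: the entropy $\eta$, a weight affine in $\eta'(s)$, the variable $y=\eta'(s)$, and the splitting of the time derivative into three terms $Y$, $B$, $D$.

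The proofs in \cite{Ka,St,KO} have three further ingredients, and we replace each of them.
\begin{enumerate}
\item They rest on the nonlinear Poincar\'e inequality \cite[Proposition 3.3]{KV2}, or an extension of it. Its proof goes through a sharp logarithmic pointwise bound and a constrained polynomial inequality in two variables. We observe that the cubic expression to be estimated is essentially the covariance of $W$ and $(1+W)^2$, where $W$ is the rescaled perturbation, and we apply Cauchy--Schwarz.
\item They truncate the perturbation and estimate its large values separately. We use expansions valid for all values. The remainder is quartic, and it is controlled by the same variance inequality that bounds the covariance.
\item Their shift is built to cancel $B$ when $Y$ is not small. Our functional inequality holds with no constraint on $Y$, so the velocity of the shift can be a multiple of $Y$.
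\end{enumerate}
Shifts of this simpler kind are used in \cite{KV1} and, for small perturbations, in \cite{KVW}. Kang, Kwon and Shim \cite{KKS} also obtain a square-integrable velocity for large perturbations, in the different setting of degenerate shocks for nearly cubic fluxes. No result of these papers is used below.

In Section~\ref{sec:derivative} we rescale the problem and differentiate the relative entropy. Section~\ref{sec:lemmas} contains the expansions and the variance inequalities. They are combined in Section~\ref{sec:functional}, and both theorems are proved in Section~\ref{sec:proof}. Throughout, $C$ and the constants implied by $O(\cdot)$ depend only on $\Lambda$.

\section{Time derivative}\label{sec:derivative}

We first rescale the shock to unit size. Put $\lambda:=\eps^{1/3}$, and take $\eps_0$ so small that $\lambda\le\frac13$ and $\Lambda M\eps\le\lambda^2$. Let $m$ be the midpoint of $[s_+,s_-]$, and let $\alpha,\beta\in[\Lambda^{-1},\Lambda]$ be the averages of $\eta''$ and $Q''$ over this interval. Set
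\begin{equation}\label{eq:scaling}
u=m+\eps\tilde u,\qquad \tilde x=\frac{\beta\eps}{\nu\alpha}(x-\sigma t),\qquad \tilde t=\frac{\beta^2\eps^2}{\nu\alpha}\,t.
\end{equation}
Then $\tilde u$ solves \eqref{eq:main} with viscosity $1$ and
\[
\tilde Q(v)=\frac{Q(m+\eps v)-\sigma\eps v}{\beta\eps^2}+k_1,\qquad
\tilde\eta(v)=\frac{\eta(m+\eps v)}{\alpha\eps^2}+k_2v.
\]
By the definitions of $\sigma$ and $\alpha$, we can choose $k_1,k_2$ so that $\tilde Q(\pm1)=0$ and $\tilde\eta'(\pm1)=\pm1$.

We drop the tildes and keep these variables until the last step of the proof of Theorem~\ref{thm:tech}. All states are understood to lie in the rescaled interval $I$. The shock is now stationary, with $s_\pm=\mp1$. For $f\in\{\eta,Q\}$ and $|z|\le1$ we have
\begin{equation}\label{eq:normal}
\Lambda^{-2}\le f''\le\Lambda^2,\qquad |f''(v)-f''(z)|\le\lambda^2|v-z|,\qquad |f''(v)-1|\le\lambda^2(1+|v|).
\end{equation}
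The third bound follows from the second, since $f''$ has average $1$ on $[-1,1]$.

Define
\[
y:=\eta'(s),\qquad \rho:=-y'>0,\qquad a:=1-\lambda y,\qquad p:=Q'/\eta''.
\]
The profile equation integrates to $y'=Q(s)$, so
\[
\rho=-Q(s),\qquad a'=\lambda\rho,\qquad y''=-\rho\,p(s).
\]
As $x\mapsto y$ is a diffeomorphism of $\R$ onto $(-1,1)$, we may regard functions of $x$ as functions of $y$. We write
\[
\avg f:=\frac12\int_{-1}^1f\,dy=\frac12\int_\R f\rho\,dx.
\]

Given $U$ with $U-s\in H^1(\R)$, put $w:=\eta'(U)-\eta'(s)$ and $W:=\lambda w$. We parametrize the states $v$ between $s$ and $U$ by
\[
r=\lambda(\eta'(v)-y),\qquad dr=\lambda\eta''(v)\,dv,
\]
so that $r$ runs from $0$ to $W$.

\begin{proposition}[Time Derivative]\label{prop:derivative}
Let $u$ be an $L^2$ perturbation, let $X$ be $C^1$, and put $U(x,t):=u(x+X(t),t)$. Then $\int a\,\eta(U|s)\,dx$ is locally absolutely continuous and
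\[
\lambda^2\ddt\int a\,\eta(U|s)\,dx=-\lambda\dot X\,Y(U)+B(U)-D(U),
\]
where
\begin{align*}
Y(U)&:=2\avg{\int_0^W\frac{a+r}{\eta''(v)}\,dr},\\
B(U)&:=2\avg{\int_0^W\lambda\bigl[(a+r)p(v)-(a-r)p(s)\bigr]\,dr},\\
D(U)&:=\int a\,|\del_xW|^2\,dx.
\end{align*}
\end{proposition}

\begin{proof}
With $g(v):=Q(v)-\dot Xv$, we have $\del_tU=-\del_xg(U)+\del_{xx}(w+y)$. The energy class embeds in $L^4(\R\times(0,T))$, and $|Q(U)-Q(s)|\le C(|U-s|+|U-s|^2)$. Hence $\del_tU\in L^2(0,T;H^{-1})$. The usual chain rule, obtained by mollifying in time, gives absolute continuity and
\begin{equation}\label{eq:chain}
\ddt\int a\,\eta(U|s)\,dx=-\int aw\,\del_xg(U)\,dx+\int\bigl(aw\,y''-\del_x(aw)\,\del_xw\bigr)\,dx.
\end{equation}

For the first integral, note that
\[
\del_x\int_s^Ua\,(\eta'(v)-y)\,g'(v)\,dv=aw\,\del_xg(U)+\rho\int_s^U(a+r)\,g'(v)\,dv.
\]
When $U-s\in H^1$, the function differentiated on the left vanishes at $\pm\infty$. Therefore
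\[
-\int aw\,\del_xg(U)\,dx=\frac2\lambda\avg{\int_0^W(a+r)\Bigl(p(v)-\frac{\dot X}{\eta''(v)}\Bigr)dr}.
\]
In the second integral of \eqref{eq:chain}, we integrate by parts and use $a''=-\lambda y''$. It becomes
\[
\int y''\Bigl(aw-\frac\lambda2w^2\Bigr)dx-\int a|\del_xw|^2\,dx
=-\frac2\lambda\avg{\int_0^W(a-r)\,p(s)\,dr}-\frac{D}{\lambda^2}.
\]
Add the two expressions and multiply by $\lambda^2$.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

In this section and the next, $U$ is any function with $U-s\in H^1(\R)$. Then $W$ is bounded and locally absolutely continuous in $y\in(-1,1)$. We abbreviate
\[
n:=\avg{W^2}^{1/2},\qquad Y_0:=\avg{W^2+2W},\qquad D_0:=\avg{(1-y^2)|\del_yW|^2}.
\]
The first lemma expands $Y$, $B$ and $D$, with no restriction on the size of $W$.

\begin{lemma}[Expansion]\label{lem:expansion}
The quantity $D_0$ is finite, and
\begin{enumerate}[label=\textup{(\alph*)}]
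\item $|Y-Y_0|\le C\lambda\avg{|W|+|W|^3}$;
\item $B\le\avg{W^2+\frac23W^3}+C\lambda\avg{W^2+W^4}$;
\item $B\le C\avg{W^2+|W|^3}$ and $Y\ge\Lambda^{-2}n^2-4\Lambda^2n$;
\item $D_0\le(1+C\lambda)D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:=\min\{1,\lambda(1+|r|)\}$. Then $\theta\ge\lambda$, so $a=1+O(\theta)$. Since $|v-s|\le\Lambda^2|r|/\lambda$, the first and third bounds in \eqref{eq:normal} show that $\eta''$, $1/\eta''$ and $Q''$ are all $1+O(\theta)$ between $s$ and $v$. The integrand of $Y$ is thus
\begin{equation}\label{eq:Yint}
\frac{a+r}{\eta''(v)}=1+r+O\bigl(\theta(1+|r|)\bigr).
\end{equation}
Next, $|Q'(s)|\le C$, because $Q'$ vanishes somewhere in $(-1,1)$. By Cauchy's mean value theorem and the second bound in \eqref{eq:normal}, there is $\xi$ between $s$ and $v$ such that
\[
\lambda\bigl(p(v)-p(s)\bigr)=\frac{Q''(\xi)}{\eta''(\xi)\eta''(v)}\,r+\lambda Q'(s)\,\frac{\eta''(s)-\eta''(v)}{\eta''(s)\eta''(v)}=r+O(\theta|r|).
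\]
The integrand of $B$ is thus
\begin{equation}\label{eq:Bint}
(a+r)\,\lambda\bigl(p(v)-p(s)\bigr)+2\lambda r\,p(s)=r+r^2+O\bigl(\theta|r|(1+|r|)\bigr).
\end{equation}
Integrating \eqref{eq:Yint} and \eqref{eq:Bint} with $\theta\le\lambda(1+|r|)$ gives (a) and (b). Using $\theta\le1$ instead gives the bound on $B$ in (c). The bound on $Y$ follows from
\[
2\int_0^W\frac{r\,dr}{\eta''(v)}\ge\Lambda^{-2}W^2\qquad\text{and}\qquad 0<\frac{a}{\eta''(v)}\le2\Lambda^2.
\]

On $[-1,1]$ we have $Q''\ge1-2\lambda^2$ and $\eta''\le1+2\lambda^2$. Since $Q(\pm1)=0$ and $\eta'(\pm1)=\pm1$, it follows that
\[
2\rho=-2Q(s)\ge(1-2\lambda^2)(1-s^2),\qquad 1\pm y\le(1+2\lambda^2)(1\pm s).
\]
Hence $1-y^2\le(1+C\lambda)\,2a\rho$. As $D=\avg{2a\rho\,|\del_yW|^2}$, this proves (d).
\end{proof}

The next two inequalities are classical. They are the Poincar\'e and isoperimetric inequalities on the sphere $\mathbb S^2$, for functions of the height $y$. The first is also \cite[Lemma 2.9]{KV2}. We write $\Var f:=\avg{f^2}-\avg f^2$.

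\begin{lemma}[Variance]\label{lem:variance}
If $f$ is bounded and locally absolutely continuous on $(-1,1)$, then
\[
\Var f\le\tfrac12\avg{(1-y^2)|f'|^2},\qquad \Var f\le\avg{\sqrt{1-y^2}\,|f'|}^2.
\]
\end{lemma}

\begin{proof}
We have
\[
\Var f=\frac14\iint_{y_1<y_2}\Bigl(\int_{y_1}^{y_2}f'(y)\,dy\Bigr)^2dy_1\,dy_2.
\]
For fixed $y$, the rectangle $\{-1<y_1<y<y_2<1\}$ has area $1-y^2$, and $y_2-y_1$ has average $1$ on it. For the first inequality, bound the square by $(y_2-y_1)\int_{y_1}^{y_2}|f'|^2\,dy$ and use Fubini's theorem. For the second, use Minkowski's integral inequality in $L^2(dy_1\,dy_2)$.
\end{proof}

We now apply the second inequality to a square, as in Ladyzhenskaya's $L^4$ estimate \cite{La}. Inequality \eqref{eq:cubic} below takes the place of \cite[Proposition 3.3]{KV2}. It was suggested by the sharp $L^4$ Sobolev inequality on $\mathbb S^2$ \cite{Be}, which we do not need.

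\begin{lemma}[Nonlinear Poincar\'e]\label{lem:poincare}
We have
\begin{gather}
\avg{W^4}\le n^4+4n^2D_0,\qquad \avg{|W|^3}\le n^3+2n^2\sqrt{D_0},\label{eq:quartic}\\
\avg{W^3+2W^2}\le\sqrt2\,D_0+|Y_0|\,(n+\sqrt2\,n^2).\label{eq:cubic}
\end{gather}
\end{lemma}

\begin{proof}
For any constant $k$, Lemma~\ref{lem:variance} and Cauchy--Schwarz give
\[
\Var\bigl((W+k)^2\bigr)\le4\avg{(W+k)^2}D_0.
\]
The case $k=0$, together with $\avg{|W|^3}\le n\avg{W^4}^{1/2}$, gives \eqref{eq:quartic}. The case $k=1$ reads $\Var(W^2+2W)\le4(1+Y_0)D_0$. The covariance of $W^2+2W$ and $W$ therefore satisfies
\[
\avg{W^3+2W^2}-Y_0\avg W\le2\sqrt{D_0\,(1+Y_0)\Var W}\le\frac{D_0}{\sqrt2}+\sqrt2\,(1+Y_0)\Var W.
\]
Now use $\Var W\le D_0/2$, from Lemma~\ref{lem:variance}, together with $Y_0\Var W\le|Y_0|\,n^2$ and $|\avg W|\le n$.
\end{proof}

\section{Functional Estimates}\label{sec:functional}

A single estimate covers perturbations of every size.

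\begin{proposition}\label{prop:functional}
There are $A,\lambda_0>0$, depending only on $\Lambda$, such that if $\lambda\le\lambda_0$ then
\[
B(U)\le A\,Y(U)^2+\tfrac{19}{20}D(U)\qquad\text{whenever }U-s\in H^1(\R).
\]
\end{proposition}

\begin{proof}
Since $\frac{2\sqrt2}3<\frac{19}{20}$, Lemma~\ref{lem:expansion}(d) reduces the claim to showing that, for small $\lambda$,
\begin{equation}\label{eq:goal}
B\le\Bigl(\frac{2\sqrt2}3+C\lambda\Bigr)D_0+CY^2.
\end{equation}

Suppose first that $n\ge8\Lambda^4$. Lemma~\ref{lem:expansion}(c) gives $Y\ge n^2/(2\Lambda^2)$ and, with \eqref{eq:quartic},
\[
B\le C\bigl(n^2+n^3+n^2\sqrt{D_0}\bigr)\le\tfrac12D_0+Cn^4\le\tfrac12D_0+CY^2.
\]

Suppose now that $n\le8\Lambda^4$. By \eqref{eq:quartic} and Lemma~\ref{lem:expansion}(a),
\[
\avg{W^2+W^4}\le C(n^2+D_0),\qquad |Y_0|\le|Y|+C\lambda\bigl(n+\sqrt{D_0}\bigr).
\]
Lemma~\ref{lem:expansion}(b) and \eqref{eq:cubic} then yield
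\begin{align*}
B&\le\frac23\avg{W^3+2W^2}-\frac13n^2+C\lambda(n^2+D_0)\\
&\le\frac{2\sqrt2}3D_0+Cn|Y|-\frac13n^2+C\lambda(n^2+D_0).
\end{align*}
Young's inequality bounds $Cn|Y|$ by $\frac16n^2$ plus a multiple of $Y^2$. So \eqref{eq:goal} holds as soon as $C\lambda\le\frac16$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Decrease $\eps_0$, if necessary, so that $\lambda=\eps^{1/3}\le\lambda_0$. We begin with the contraction estimate.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Changing variables from $r$ back to $v$, we find
\[
Y(U)=\lambda\int\rho\,\bigl[a(U-s)+\lambda\,\eta(U|s)\bigr]\,dx.
\]
Since $0<\rho\le C$ and $\int\rho\,dx=2$, this is a continuous function of $U-s\in L^2$, and $|Y(U)|\le C\lambda(1+\norm{U-s}_2^2)$. The map $(\xi,t)\mapsto u(\cdot+\xi,t)-s$ is continuous into $L^2$. By Peano's theorem, the problem
\[
\lambda\dot X=2A\,Y\bigl(u(\cdot+X,t)\bigr),\qquad X(0)=0,
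\]
has a $C^1$ solution on a maximal interval. On that interval, Propositions~\ref{prop:derivative} and \ref{prop:functional} give
\begin{equation}\label{eq:scaled}
\ddt\int a\,\eta(U|s)\,dx\le-\frac1{\lambda^2}\Bigl(\frac D{20}+AY^2\Bigr)=-\frac1{20}\int a|\del_xw|^2\,dx-\frac{\dot X^2}{4A}.
\end{equation}
Thus $\norm{U-s}_2\le C\norm{u_0-s}_2$, and $|\dot X|\le C(1+\norm{u_0-s}_2^2)$. In particular $X$ is defined for all $t\ge0$.

Finally we undo the scaling \eqref{eq:scaling}. The quantities $\ddt\int a\,\eta(u|s)\,dx$ and $\nu\int a|\del_xw|^2\,dx$ are $\alpha\beta\eps^3$ times their rescaled versions. The corresponding factor is $\beta\eps$ for $\dot X$, and $\nu\alpha\eps/\beta$ for $\norm{u_0-s}_2^2$. So \eqref{eq:scaled} implies \eqref{eq:contraction} with $c=1/(4A\Lambda^2)$, and $\dot X$ is bounded as claimed.
\end{proof}

The bound just obtained for $\dot X$ depends on $\nu$. To remove this dependence, we stop the shift whenever it moves too fast.

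\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E:=\norm{u_0-s}_2^2$. Integrating \eqref{eq:contraction} and using $\frac23\le a\le\frac43$, we obtain
\[
\norm{u(\cdot,t)-s(\cdot-\sigma t-X(t))}_2^2\le2\Lambda^2E,\qquad \int_0^\infty\dot X^2\,dt\le\frac{\Lambda E}{c\,\eps}.
\]
Put $L:=16\Lambda\eps/c$ and $\gamma(t):=\int_0^t\dot X\,\mathbf 1_{\{|\dot X|\le L\}}\,d\tau$. Then $|\gamma'|\le L$ and
\[
|X(t)-\gamma(t)|\le\frac1L\int_0^\infty\dot X^2\,d\tau\le\frac E{16\eps^2}.
\]
The profile $s$ is monotone with total variation $2\eps$. Hence $s(\cdot-X)-s(\cdot-\gamma)$ is bounded by $2\eps$ and has $L^1$ norm $2\eps|X-\gamma|$, so
\[
\norm{s(\cdot-X(t))-s(\cdot-\gamma(t))}_2^2\le4\eps^2|X(t)-\gamma(t)|\le E/4.
\]
By the triangle inequality,
\[
\norm{u(\cdot,t)-s(\cdot-\sigma t-\gamma(t))}_2\le\bigl(\sqrt2\,\Lambda+\tfrac12\bigr)\sqrt E\le2\Lambda\sqrt E.\qedhere
\]
\end{proof}

\end{document}
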